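\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cc}{\mathfrak c}
\newcommand{\p}{\mathfrak p}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title[Stable Classification of Components]{Stable Classification of Components of the Hilbert Scheme of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic $0$. If a $K$-algebra of length $d$ has a point with embedding dimension $n$ and an $s$-dimensional socle inside the square of the maximal ideal, we call $w=d-1-n-s$ its \textbf{weight}. We show that the components of the Hilbert scheme of points of a given weight stabilize: for $n$ and $s$ large and $s=O(n)$, they are in bijection with a finite set that depends on neither $n$ nor $s$. Each is birational to a Grassmann bundle over a family of ideals with a fixed number of generators. This description accounts for every component of the Hilbert scheme of $d$ points of $\mathbb A^d_K$ whose dimension is at least $\frac2{27}d^3-\varepsilon d^{5/2}$. We list the components of weight at most $3$, and obtain two infinite series of elementary components of higher weight.
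\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $0$, $R=K[x_1,\dots,x_n]$, $\m=(x_1,\dots,x_n)$, and $N=\binom{n+1}2$. We write $H^d_n$ for the Hilbert scheme of ideals of colength $d$ in $R$. An irreducible component of $H_n^d$ is \textbf{elementary} if all the algebras it parameterizes are local.

Iarrobino and Emsalem \cite{IE} found the first non-trivial elementary components, and Shafarevich \cite{Sh} found an infinite family with Hilbert functions $(1,n,s)$. Huibregtse \cite{H1,H2} produced non-homogeneous examples by machine computation. Many others are now known; see \cite{GGGL,J1,KK,SS}. Complete lists are much scarcer, and have been obtained for $d\le 10$ \cite{CEVV,GKS}. Jelisiejew's form of Murphy's law \cite{J2} indicates that no explicit list can be expected in general.

For large $d$, Poonen \cite{P} proved that $\dim H^d_d=\frac2{27}d^3+O(d^{8/3})$, with the lower bound coming from the algebras of Hilbert function $(1,n,s)$. In the parallel problem of counting finite rings, Blackburn and McLean \cite{BM} reduced the error term to $O(d^{5/2})$, and Li and Qiao \cite{LQ} have announced a count that is sharp up to a bounded factor. These results measure the whole space. The purpose of this paper is to identify its individual large components. We deduce their description from a stability theorem for the components whose general algebra is close to having maximal ideal of cube zero.

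\subsection{Three known examples}\label{ss:three}
Let $R/I$ be a local algebra, and let $J/I$ be its socle. Since $\m J\subseteq I\subseteq J$, the ideal $I$ is determined by $J$ and a subspace of $J/\m J$. We can therefore move $I$ in three ways: by moving $J$, by moving the subspace, and by translation. The table shows the resulting parameter counts for two components from \cite{IE} and the smallest one from \cite{H1}. In it, $F$ is a general cubic form.
\[
\begin{array}{cccc}
\text{Hilbert function}&J&\dim J/\m J&\text{parameters}\\[2pt]
(1,4,3)&\m^2&10&0+3\cdot7+4=25\\
(1,6,6,1)&(F^\perp)_2+\m^3&16&55+1\cdot15+6=76\\
(1,5,3,4)&(x_1,x_2)^3+(x_3,x_4,x_5)\m&16&6+4\cdot12+5=59
\end{array}
\]
In each case the count gives the dimension of the component. We will show that in a wide range \emph{every} component arises in this way, and we will say exactly which families of ideals $J$ occur.

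\subsection{Signatures and cores}\label{ss:defs}
A \textbf{pointed algebra} is a finite $K$-algebra $A$ with a chosen local factor $(A_0,\n)$. Its \textbf{signature} is the triple $(n,s,w)$, where
\[
n=\dim\n/\n^2,\qquad s=\dim\big(\soc(A_0)\cap\n^2\big),\qquad w=\dim A-1-n-s .
\]
Thus the \textbf{weight} $w$ counts the part of $\n^2$ outside the socle, together with the other local factors. A component has signature $(n,s,w)$ if its general algebra does, for some choice of local factor.

Now let $J\subseteq\m^2$ be an ideal, not necessarily $\m$-primary, with $\dim\m^2/J=w$. We call $J$ \textbf{tight} if
\[
(\m J:\m)\cap\m^2=J,
\]
and we call $e=\dim J/\m J-N$ its \textbf{excess}. Let $T(n,w,e)$ be the locus of tight ideals with these invariants. A \textbf{core} of weight $w$ is an irreducible component of one of the loci $T(n,w,e)$, where $n>w^2+w$. The cores of weight $w$ form a finite set, which does not depend on $n$ (Proposition \ref{p:stab}). A core is \textbf{local} if its members are $\m$-primary.

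Given a core $Z\subseteq T(n,w,e)$, let $Y(Z,s)\subseteq H^{d}_n$, $d=1+n+s+w$, be the closure of the set of translates of the ideals $I$ such that
\[
\m J\subseteq I\subseteq J\quad\text{and}\quad\dim J/I=s\quad\text{for some }J\in Z .
\]

\subsection{Summary of results}
Put $s_0(w)=17(w^2+w+21)^4$.

\begin{thm}\label{t:main}
There are constants $\varepsilon_0>0$ and $d_0$, and for each $w$ and $C$ a number $n_0(w,C)$, with the following property. Let $d=1+n+s+w$, and suppose that either
\begin{itemize}
\item[(a)] $s_0(w)\le s\le Cn$ and $n\ge n_0(w,C)$, or
\item[(b)] $|n-2d/3|\le\varepsilon_0d$, $\ w\le\varepsilon_0\sqrt d$, and $d\ge d_0$.
\end{itemize}
Then $Z\mapsto Y(Z,s)$ is a bijection from the cores of weight $w$ onto the irreducible components of $H^d_n$ of signature $(n,s,w)$. The component $Y(Z,s)$ is elementary if and only if $Z$ is local, and
\begin{equation}\label{e:dim}
\dim Y(Z,s)=\dim Z+s(N+e-s)+n .
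\end{equation}
\end{thm}

In particular, in these ranges the number of components of signature $(n,s,w)$ depends on $w$ alone. Every component of $H^d_n$ determines a component of $H^d_d$ with the same general algebra. The next result says that Theorem \ref{t:main} finds all the large ones.

\begin{thm}\label{t:large}
There is an $\varepsilon>0$ such that, for all large $d$, every irreducible component of $H^d_d$ of dimension at least $\frac2{27}d^3-\varepsilon d^{5/2}$ has its signature in range {\rm(b)}. It therefore corresponds to $Y(Z,s)$ for a unique core $Z$ and unique $n,s$.
\end{thm}

The only core of weight $0$ is the \textbf{trivial core} $\{\m^2\}$, which gives Shafarevich's components.

\begin{thm}\label{t:cores}
\begin{itemize}
\item[i.] For each $r\ge3$ there is a local core of weight $r$, the \textbf{cubic core} of rank $r$, whose components have Hilbert function $(1,n,s+r-1,1)$.
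\item[ii.] For each $j\ge3$ there is a local core of weight $\binom{j+1}2-3$, a \textbf{binary core} of order $j$, whose components have Hilbert function $(1,n,s-j+2,4,5,\dots,j+1)$.
\item[iii.] There are no local cores of weight $1$ or $2$. There are exactly two of weight $3$, namely those with $r=3$ and $j=3$.
\end{itemize}
\end{thm}

Thus the top of the list of components is completely explicit.

\begin{cor}\label{c:top}
Let $d$ be large. The general algebra of a component of $H^d_d$ of dimension at least $\frac2{27}d^3-\frac23d^2$ is of one of the following kinds, all of which occur:
\begin{enumerate}
\item a local algebra with Hilbert function $(1,n,s)$, times $K^w$ with $w\le3$;
\item a local algebra with Hilbert function $(1,n,s+2,1)$ on the cubic core of rank $3$;
\item a local algebra with Hilbert function $(1,n,s-1,4)$ on the binary core of order $3$.
\end{enumerate}
The largest elementary components with $\n^3\ne0$ are of the third kind.
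\end{cor}

The binary core of order $3$ is the one underlying the example $(1,5,3,4)$ of \cite{H1}.

\begin{rem}
The examples of Section \ref{ss:three} were verified by computing tangent spaces. We compute none, and so need no smoothness hypothesis on $Z$. Our parameter counts follow the method of Sims \cite{Si}, as adapted to commutative algebras in \cite{P,BM}. The first assertion of Proposition \ref{p:coarse} is essentially known from these sources. The idea of adjoining variables and quadrics to prevent an algebra from breaking up appears, in a different form, in \cite{J2}.
\end{rem}

\subsection{Overview of paper}
In Section \ref{s:cores} we show that the loci $Y(Z,s)$ cover all algebras of a given signature, and that none of them contains another. Section \ref{s:count} bounds the dimension of families of algebras in terms of their signature. In Section \ref{s:rigid} we show that a general member of $Y(Z,s)$ cannot be deformed to another signature, and deduce Theorems \ref{t:main} and \ref{t:large}. Section \ref{s:ex} proves Theorem \ref{t:cores} and Corollary \ref{c:top}, and closes with what remains open.

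\section{Cores}\label{s:cores}

\subsection{Families of algebras}\label{ss:fam}
Let $\mathfrak B_d$ be the variety of commutative, associative, unital multiplication tables on $K^d$. The $n$-tuples that generate a given algebra form an open subset of an affine space, and generators of one fiber of a flat family extend to generators of the nearby fibers. Hence the components of $H^d_n$ correspond to those components of $\mathfrak B_d$ whose general algebra can be generated by $n$ elements; see \cite[Sec.~4]{P}. For $n=d$, these are all of them.

For a constructible set $Y\subseteq\mathfrak B_d$ that is closed under isomorphism, we put
\[
\sdim Y=\dim Y-d^2 .
\]
If the members of $Y$ can be generated by $n$ elements, then the corresponding subset of $H^d_n$, which we also call $Y$, has dimension $\sdim Y+nd$.

The same remarks about generators apply to pointed algebras, embedded with the chosen point at the origin.

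\subsection{General elements of a local algebra}

\begin{lem}\label{l:gen}
Let $(A,\n)$ be a local algebra. Put $S=\soc(A)\cap\n^2$, $c=\dim\n^2/S$, and $h=\dim\n^2/(\n^3+S)$.
\begin{itemize}
\item[i.] The pairwise products (squares included) of $h$ general elements of $\n$ span $\n^2/(\n^3+S)$. Whenever the pairwise products of some elements span this quotient, the maximal ideal $\cc$ of the subalgebra they generate satisfies $\n^2=\cc^2+S$ and $\n^3=\cc^3$.
\item[ii.] The annihilator in $\n^2$ of $i$ general elements of $\n$ has codimension at least $\min(i,c)$ in $\n^2$.
\item[iii.] One has $\dim\n^3\le c^2$, and there is a subspace $V\subseteq\n$ of codimension at most $c^2$ with $V\n\subseteq S$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The quotient is spanned by squares, so each new general element enlarges the span of the products until that span is everything. In $A/S$, the equality $\n^j=\cc^j+\n^{j+1}$, $j\ge2$, implies
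\[
\n^{j+1}\subseteq\cc\,\n^j+\n^{j+2}\subseteq\cc^{j+1}+\n^{j+2}.
\]
By induction and nilpotence, $\n^2=\cc^2+S$ in $A$. Then $\n^3=\n\cc^2\subseteq\cc\,\n^2=\cc^3$.

(ii) A general element acts non-trivially on any given subspace of $\n^2$ that is not contained in $S$.

(iii) Apply (i) to $c$ general elements $y_a$. Then $\n^3\subseteq\sum y_a\n^2$, and each summand has dimension at most $c$. The subspace $V=\{x\in\n\mid xy_a\in S\text{ for all }a\}$ has codimension at most $c^2$. It annihilates $\cc^2+S=\n^2$, so $V\n\subseteq S$.
\end{proof}

\subsection{Tight ideals}
Let $J\subseteq\m^2$ with $\dim\m^2/J=w$, and let $\tilde A$ be the local factor of $R/\m J$ at the origin. Tightness says that $J/\m J$ is the space $S$ of Lemma \ref{l:gen} for $\tilde A$. The ideals $\m J$ form a flat family on each locus of constant excess, so tightness is an open condition there. Hence $T(n,w,e)$ is locally closed. Tightness and excess depend only on the pointed algebra $R/J$, so by Section \ref{ss:fam} each core is a union of isomorphism classes.

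Put
\[
\nu=\dim (J\cap\m^3)/\m J,\qquad h=\dim\m^2/(J+\m^3).
\]
Then $e=\nu-h\ge-w$. If $J$ is tight, Lemma \ref{l:gen}(iii) gives $\nu\le w^2$.

For a pointed algebra $B$, let $B^+$ be obtained by adjoining an element $x$ that annihilates itself and the chosen maximal ideal. If $B=R/J$, then $B^+=R[x]/J^+$, where $J^+=J+x\m^+$ and $\m^+=(\m,x)$. Since $\m^+J^+=\m J+x(\m^+)^2$, the algebras $B$ and $B^+$ have the same excess, and one is tight if and only if the other is.

We call an element of $\soc(B_0)\setminus\n^2$ \textbf{free}. If $x$ is free, then $B\cong(B/(x))^+$. If $x'$ is also free, choose a linear form $\lambda$ on $\n/\n^2$ with $\lambda(x)=1$ and $\lambda(x')\neq0$. The map $a\mapsto a+\lambda(a)(x'-x)$ on $\n$ defines an automorphism carrying $x$ to $x'$. Thus $B^+$ determines $B$ up to isomorphism.

\begin{prop}\label{p:stab}
If $n>w^2+w$, then $B\mapsto B^+$ induces a bijection between the irreducible components of $T(n,w,e)$ and those of $T(n+1,w,e)$.
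\end{prop}

\begin{proof}
By Lemma \ref{l:gen}(iii), applied to $\tilde A$, a member of $T(n+1,w,e)$ has a socle of dimension at least $n+1-w^2>w$ at the origin. It therefore has a free element, and $B\mapsto B^+$ is a bijection on isomorphism classes. It clearly takes families to families.

Conversely, take a family in $T(n+1,w,e)$ over a germ of a smooth curve. The limit of the socles of the general fibers has dimension greater than $w$, so it contains a free element of the special fiber. Extend this element to a section of the socles and divide by it. This gives a family in $T(n,w,e)$. Hence the bijection preserves specialization in both directions, and the result follows.
\end{proof}

\subsection{The loci $Y(Z,s)$}
For the rest of this section we assume
\begin{equation}\label{e:hyp}
n>w^2+w,\qquad\max(2,w^2)\le s\le N-w .
\end{equation}
For a core $Z\subseteq T(n,w,e)$, the pairs $(I,J)$ with $J\in Z$, $\m J\subseteq I\subseteq J$ and $\dim J/I=s$ form a Grassmann bundle $G(Z,s)$ over $Z$. Its fibers have dimension $s(N+e-s)$.

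\begin{lem}\label{l:Y}
\begin{itemize}
\item[i.] Every point of $H^d_n$ of signature $(n,s,w)$ lies on some $Y(Z,s)$.
\item[ii.] Let $J\in Z$, and let $I$ be general in the fiber over $J$. Then $I\cap\m^3=\m J$, and the socle of $R/I$ at the origin is $J/I$.
\item[iii.] Formula \eqref{e:dim} holds.
\end{itemize}
\end{lem}

\begin{proof}
(i) Translate the chosen point to the origin, so that $I\subseteq\m^2$, and put $J=(I:\m)\cap\m^2$. Then $\m J\subseteq I$, and consequently $J$ is tight.

(ii) A general subspace of codimension $s\ge\nu$ in $J/\m J$ meets $(J\cap\m^3)/\m J$ in zero. This is the first assertion. If $f\in\m^2$ and $\m f\subseteq I$, then $\m f\subseteq I\cap\m^3=\m J$, so $f\in J$ by tightness.

If $f\in\m\setminus\m^2$ and $\m f\subseteq J$, then the $n$ elements $x_if$ are independent in $J/\m J$. Requiring them to lie in $I$ imposes $ns$ conditions. Modulo $J$, such $f$ depend on at most $n+w<ns$ parameters. So for general $I$ none of them lies in the socle.

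(iii) By (ii), a general $I$ determines $J$. Since $w<n$, the origin is its only point of embedding dimension $n$. Hence $G(Z,s)\times\mathbb A^n\to Y(Z,s)$ is generically injective.
\end{proof}

\begin{prop}\label{p:noincl}
If $Z,Z'$ are cores of weight $w$ and $Y(Z,s)\subseteq Y(Z',s)$, then $Z=Z'$.
\end{prop}

\begin{proof}
Take a general $(I,J)\in G(Z,s)$. Then $I$ is a limit of translates of ideals $I_t$ with $(I_t,J_t)\in G(Z',s)$. Their points of embedding dimension $n$ must tend to the origin, so we may omit the translations.

The limit $J_0$ of the $J_t$ satisfies $\m J_0\subseteq I\subseteq J_0$ and $\dim J_0/I=s$. Hence $J_0=J$ by Lemma \ref{l:Y}(ii). Moreover,
\[
\m J\subseteq\lim \m J_t\subseteq I\cap\m^3=\m J ,
\]
so $J$ and $J_t$ have the same excess. Thus $Z$ and $Z'$ are components of the same $T(n,w,e)$, and the general point of $Z$ lies on $Z'$.
\end{proof}

\section{Parameter counts}\label{s:count}

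Put $\Phi(n,s)=s\binom{n+1}2-n^2-ns-s^2$. By \eqref{e:dim},
\begin{equation}\label{e:lower}
\sdim Y(Z,s)=\Phi(n,s)+\dim Z+se-nw\ \ge\ \Phi(n,s)-wd .
\end{equation}
We now obtain upper bounds, by showing that a multiplication table is determined by a limited amount of data.

\subsection{Algebras of small weight}

\begin{prop}\label{p:fine}
If $w\le n$, the set $X$ of algebras having a point of signature $(n,s,w)$ satisfies $\sdim X\le\Phi(n,s)+3w^2d$.
\end{prop}

\begin{proof}
Write $A=A_0\times D$. Let $S$ and $c$ be as in Lemma \ref{l:gen} for $A_0$; we may fix $c$. Consider the bases of $A$ that consist of:
\begin{itemize}
\item the identity of $A_0$;
\item elements $x_1,\dots,x_n$ lifting a basis of $\n/\n^2$, such that $x_1,\dots,x_c$ satisfy the conclusions of Lemma \ref{l:gen}(i) and (ii);
\item elements $u_1,\dots,u_c$ lifting a basis of $\n^2/S$;
\item bases of $S$ and of $D$.
\end{itemize}
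For each algebra, these bases form a variety of dimension at least $n(n+s)+s^2$. It therefore suffices to show that the tables in such bases depend on at most $sN+3w^2d$ parameters.

Record the $S$-coordinates of all products $x_ix_j$, the table of $D$, the $u$-coordinates of the $x_ax_j$ for $a\le c$, and the products $x_au_b$ for $a\le c$. These are at most $sN+w^3+c^2n+c^2d$ scalars.

They determine multiplication by $x_1,\dots,x_c$. By Lemma \ref{l:gen}(i), they then determine multiplication by every element of $\n^2$. In particular, they determine $x_a(x_ix_j)=(x_ax_i)x_j$ for $a\le c$. By Lemma \ref{l:gen}(ii), this determines $x_ix_j$ modulo $S$. So the whole table is determined.
\end{proof}

\subsection{Algebras of large weight}
We use the following observation, which goes back to Flanders \cite{F}:
\begin{equation}\label{e:fl}
\parbox{4in}{\emph{If $\varphi$ has maximal rank in a linear space of linear maps, then every member $\psi$ of the space maps $\ker\varphi$ into $\operatorname{im}\varphi$.}}
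\end{equation}
Indeed, otherwise $\varphi+t\psi$ would have larger rank for general $t$.

\begin{lem}\label{l:rank}
Let $E\times E\to Q$ be a symmetric product whose values span $Q$, and suppose that $\dim xE\le\lambda$ for all $x\in E$. Then $Q=E'E$ for a subspace $E'$ of dimension at most $\lambda+1$. In particular, $\dim Q\le\lambda(\lambda+1)$.
\end{lem}

\begin{proof}
Take $x$ of maximal rank, with kernel $E_0$. By \eqref{e:fl}, $EE_0\subseteq xE$. Let $E'$ be spanned by $x$ and a complement of $E_0$.
\end{proof}

\begin{prop}\label{p:coarse}
The local algebras with $\dim\n/\n^2=n$ and $\dim\n^2=k$, where $1+n+k\le d$, form a set with
\[
\sdim\ \le\ \tfrac12n^2k+O(d^{5/2}).
\]
For each $\delta>0$ there is an $\eta>0$ such that, if $d$ is large and $n\ge\delta d$, those with $c\ge\delta d$ form a set with $\sdim\le\frac12n^2k-\eta d^3$.
\end{prop}

\begin{proof}
Put $E=\n/\n^2$ and $Q=\n^2/\n^3$. Choose elements $y_1,y_2,\dots$ of $\n$ for as long as each can raise the dimension of $\sum y_aE\subseteq Q$ by more than $\sqrt d$. Then apply Lemma \ref{l:rank} to the quotient. This gives at most $2\sqrt d+1$ elements $y_a$ with $\sum y_aE=Q$. By Nakayama's lemma, $\sum y_a\n=\n^2$.

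If $x_1,\dots,x_n$ lift a basis of $E$, it follows that they generate $\n$ as a module over $K[y_1,y_2,\dots]$. So the table is determined by the matrices of the $y_a$ and the products $x_ix_j\in\n^2$. These involve $O(d^{5/2})+kN$ parameters, which proves the first assertion.

For the second, take the $x_i$ general. Let $Q_i\subseteq Q$ be spanned by the $x_ax_b$ with $a,b\le i$, and let $r\le n$ be least with $Q_r=Q$. As in Lemma \ref{l:gen}(i), the $Q_i$ increase strictly for $i\le r$. Put $\theta=\delta^3/12$.

\emph{Suppose that $r\ge\theta d$.} There is an $i$ with $r/4\le i\le r/2$ and $\dim Q_{i+1}/Q_i\le8/\theta$. Multiplication by $x$ gives a map $\langle x_1,\dots,x_i\rangle\to Q/Q_i$. This map has rank at most $8/\theta$ for general $x$, hence for every $x$. Its source has dimension at least $r/4$, and its target has dimension at least $r/2$.

Choose the basis of $\n^2$ compatibly with $Q_i$. For each of the at least $r/2$ indices $j>i$, the matrix of this map for $x=x_j$ is a block of the $kN$ coordinates counted above. Having bounded rank, it depends on only $O(d)$ parameters. This saves at least $\theta^3d^3/16-O(d^2)$ parameters.

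\emph{Suppose that $r<\theta d$.} Choose the basis of $\n^2$ compatibly with $S$, and record the matrices of $x_1,\dots,x_r$. This costs at most $\theta d^3$ parameters. By Lemma \ref{l:gen}(i), it determines multiplication by every element of $\n^2$.

Now record the products $x_ix_j$, $j\ge i$, in order of increasing $i$. When we reach $x_ix_j$, the elements $x_a(x_ix_j)=(x_ax_i)x_j$ with $a<i$ are known. By Lemma \ref{l:gen}(ii), $x_ix_j$ therefore lies in a known affine subspace of dimension at most $k-\min(i-1,c)$. Compared with $kN$, this saves at least
\[
\sum_{i\le\delta d}(i-1)(n-i+1)\ \ge\ 2\theta d^3-O(d^2)
\]
parameters. The net saving is at least $\theta d^3-O(d^2)$.
\end{proof}

The function $g(\alpha)=\frac12\alpha^2(1-\alpha)$ is strictly increasing on $[0,\frac23]$ and strictly decreasing on $[\frac23,1]$, and $g(\frac23)=\frac2{27}$.

\begin{cor}\label{c:approx}
Let $0<\alpha\le\frac23$. Consider a sequence of irreducible families $Y$ of algebras of length $d\to\infty$, with $\sdim Y\ge(g(\alpha)-o(1))d^3$. If $\alpha<\frac23$, assume that all local factors have embedding dimension at most $(\alpha+o(1))d$. Then the general member of $Y$ has a point of embedding dimension $(\alpha+o(1))d$ and weight $o(d)$.
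\end{cor}

\begin{proof}
Let the local factors of the general member have invariants $(n_p,k_p,c_p)$, with $n_1$ the largest of the $n_p$. Apply Proposition \ref{p:coarse} to each factor, with its own length in place of $d$. This gives
\[
(g(\alpha)-o(1))d^3\ \le\ \tfrac12\sum_pn_p^2k_p\ \le\ \tfrac12n_1^2\Big(d-\sum_pn_p\Big)\ \le\ g(n_1/d)\,d^3 .
\]
Hence $n_1=(\alpha+o(1))d$ and $\sum_{p\ne1}n_p=o(d)$. The terms with $p\neq1$ then contribute $o(d^3)$, so $k_1=d-n_1-o(d)$. The second assertion of Proposition \ref{p:coarse} now gives $c_1=o(d)$.
\end{proof}

\section{Persistence of the signature}\label{s:rigid}

\subsection{Statement and basic inequality}

\begin{prop}\label{p:rigid}
For suitable $\varepsilon_0$, $d_0$ and $n_0(w,C)$, the following holds in both ranges of Theorem {\rm\ref{t:main}}: every component $Y'$ of $H^d_n$ that contains $Y(Z,s)$ has signature $(n,s,w)$.
\end{prop}

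Suppose not. Then there is a sequence of counterexamples with $n\to\infty$ along which $s/n$ tends to a finite limit $\sigma$, and one of the following holds:
\begin{itemize}
\item[(A)] $\sigma\ge\frac12$ and $w=o(\sqrt d)$;
\item[(B)] $\sigma<\frac12$, $w$ is constant, and $s\ge s_0(w)$.
\end{itemize}
Far enough along the sequence, \eqref{e:hyp} holds.

Let $A$ and $A'$ be general members of $Y(Z,s)$ and $Y'$. By Lemma \ref{l:Y}(ii), and since $w\le s$, every local factor of $A$ has a socle of dimension at most $s$. By semicontinuity, the same holds for $A'$. So every point of $A'$ has signature
\[
(n-i,\ s-j,\ w+i+j)\qquad\text{with }i,j\ge0 .
\]

Suppose that we have found a point with $i,j=o(n)$. We have
\begin{align*}
\Phi(n,s)-\Phi(n-1,s)&=(s-2)(n-1)-1,\\
\Phi(n,s)-\Phi(n,s-1)&=\tbinom n2-2s+1 .
\end{align*}
Lowering first $n$ and then $s$, we get $\Phi(n,s)-\Phi(n-i,s-j)\ge\frac12isn+\frac14jn^2$. Since $\sdim Y'\ge\sdim Y(Z,s)$, Proposition \ref{p:fine} and \eqref{e:lower} yield
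\begin{equation}\label{e:key}
\tfrac12\,isn+\tfrac14\,jn^2\ \le\ 4(w+i+j)^2d .
\end{equation}
In each case we will find such a point and deduce that $i=j=0$. This contradiction proves the proposition.

\subsection{Case (A)}
Put $\alpha=1/(1+\sigma)\le\frac23$. By \eqref{e:lower}, $\sdim Y'\ge(g(\alpha)-o(1))d^3$. Corollary \ref{c:approx} therefore provides a point with $i,j=o(d)$.

The left side of \eqref{e:key} is at least a fixed positive multiple of $(i+j)d^2$. The right side is at most $8w^2d+8(i+j)^2d$, which is $(1+i+j)\cdot o(d^2)$. Hence $i=j=0$.

\subsection{Case (B)}
Here dimension alone does not produce the required point. We use instead two open conditions on the multiplication.

\begin{lem}\label{l:quad}
Fix $u$. Let $V$ and $S$ be vector spaces of dimensions $v$ and $s$, where $v$ is large and $\max(24,u)\le s\le v/2$. Let $q\colon\operatorname{Sym}^2V\to S$ be general. Then for all subspaces $U,U'\subseteq V$, of dimensions $a\le a'$:
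\begin{itemize}
\item[i.] if $q(UU')=0$ and $a+a'\ge v-s-u$, then $a\le8$;
\item[ii.] if $a\ge v/3$, then $\dim q(UU')\ge s-10$.
\end{itemize}
\end{lem}

\begin{proof}
The subspace $UU'\subseteq\operatorname{Sym}^2V$ has dimension at least $aa'/2$.

In (i) we have $a'\ge v/5$. So the pairs $(U,U')$ depend on at most $av+a'(a+s+u)\le6aa'+2sa'$ parameters. Each pair imposes at least $saa'/2$ conditions on $q$. A general $q$ can therefore admit such a pair only if $a(s/2-6)\le2s$, which forces $a\le8$.

In (ii), a pair $(U,U')$ and a subspace of codimension $11$ in $S$ depend on at most $v^2/2+11s$ parameters. That the subspace contain $q(UU')$ imposes at least $11v^2/18$ conditions, which is a larger number.
\end{proof}

Let $A=R/I$, with $(I,J)\in G(Z,s)$. Apply Lemma \ref{l:gen}(iii) to $\tilde A$. We obtain a subspace $V$ of dimension $v=n-w^2$, independent modulo $\m^2$, whose products lie in $J/\m J$. Thus $\operatorname{Sym}^2V$ embeds in $J/\m J$. Since $I$ is general, the multiplication $\operatorname{Sym}^2V\to S=J/I$ is general.

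The subspace $V\oplus S\subseteq A$ has codimension $u=w^2+w+1$. Put $b=u+8$. For subspaces $U,U'\subseteq A$, we claim:
\begin{itemize}
\item[(P1)] If $UU'=0$ and $\dim U+\dim U'=d$, then $U$ or $U'$ has dimension at most $s+b$.
\item[(P2)] If $U$ and $U'$ have codimension at most $2v/3$, then $\dim UU'\ge s-10$.
\end{itemize}
For (P1), intersect with $V\oplus S$ and project to $V$. This lowers each dimension by at most $s+u$, so Lemma \ref{l:quad}(i) applies. For (P2), intersect with $V$ and apply Lemma \ref{l:quad}(ii). Because Grassmannians are complete, both properties are open in $\mathfrak B_d$. So $A'$ has them too.

The \textbf{rank} of $z\in A'$ is $\dim zA'$. Apply (P1) to $zA'$ and $\Ann z$. It shows that $z$ is either \emph{small}, of rank at most $s+b$, or \emph{large}, of rank at least $d-s-b$. Since $\sigma<\frac12$, we have $d>3(s+b)$. Hence a sum of two small elements is small, and a product of two large elements is large.

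It follows that every nilpotent element is small, and that some primitive idempotent $\iota$ is large. Then $1-\iota$ is small. Let $\n$ be the maximal ideal of the local factor $\iota A'$, and put $D=(1-\iota)A'$.

Let $x\in\n$ have maximal rank. By \eqref{e:fl}, $\n\cdot\Ann x\subseteq xA'$, so (P2) shows that $x$ has rank at least $s-10$. The element $x+(1-\iota)$ is small, and its rank is $\dim xA'+\dim D$. Therefore
\[
\dim D\le b+10 .
\]
Consequently $L_x=\n\cap\Ann x$ has codimension at most $s+2b+11\le 2v/3$ in $A'$.

If $x'\in\n$ also has maximal rank, then $L_xL_{x'}\subseteq xA'\cap x'A'$ by \eqref{e:fl}. By (P2), this intersection has dimension at least $s-10$. So $x'A'$ has dimension at most $b+10$ modulo $xA'$. By semicontinuity, this bound holds for every $x'\in\n$. Lemma \ref{l:rank} now gives
\[
\dim\n^2\le s+b+(b+10)(b+11).
\]
For the signature of $A'$ at this point, we conclude that
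\begin{equation}\label{e:ibound}
w+i=\dim D+\dim\n^2-s\le(b+12)^2 .
\end{equation}

Thus $i$ and $\dim D$ are bounded, $\dim\n^2=s+O(1)$, and the invariant $c$ of $\iota A'$ is $j+O(1)$. By \eqref{e:lower}, $\sdim Y'\ge\frac12n^2s-O(d^2)$. The second assertion of Proposition \ref{p:coarse} therefore gives $j=o(n)$.

We may now use \eqref{e:key}, with $d\le2n$. If $j\ge1$, its right side is $O(j^2n)=o(jn^2)$, which is impossible. So $j=0$. If $i\ge1$, then \eqref{e:key} and \eqref{e:ibound} give $s\le16(b+12)^4<s_0(w)$. So $i=0$, and Proposition \ref{p:rigid} is proved. \qed

\subsection{Proof of Theorem \ref{t:main}}
We may choose the constants so that \eqref{e:hyp} holds. By Lemma \ref{l:Y}(i), a component of signature $(n,s,w)$ is contained in, and hence equal to, some $Y(Z,s)$.

Conversely, let $Z$ be a core, and let $Y'$ be a component containing $Y(Z,s)$. By Proposition \ref{p:rigid}, $Y'$ has signature $(n,s,w)$, so $Y'=Y(Z',s)$ for some core $Z'$. By Proposition \ref{p:noincl}, $Z=Z'$. Thus $Y(Z,s)$ is a component.

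Proposition \ref{p:noincl} also shows that distinct cores give distinct components. The ideals $I$ and $J$ have the same support, which gives the statement on elementary components. The dimension was found in Lemma \ref{l:Y}(iii). \qed

\subsection{Proof of Theorem \ref{t:large}}\label{ss:large}
If $n+s=m$ and $n=\frac23m+t$, then
\[
\Phi(n,s)=\tfrac2{27}m^3-\tfrac23m^2-\tfrac12(m+t)t^2+O(m|t|),\qquad m+t\ge m/3 .
\]
So for fixed $m$, the maximum of $\Phi$ is $\frac2{27}m^3-\frac23m^2+O(m)$, and it is attained with $t=O(1)$.

Consider a sequence of components $Y\subseteq H^d_d$ with $d\to\infty$ and $\dim Y\ge\frac2{27}d^3-o(d^{5/2})$. By Corollary \ref{c:approx}, they have signatures with $n=(\frac23+o(1))d$ and $w=o(d)$. Since $\dim Y=\sdim Y+d^2$, Proposition \ref{p:fine} with $m=d-1-w$ gives
\begin{equation}\label{e:layer}
\dim Y\le\tfrac2{27}d^3+\tfrac13d^2-\big(\tfrac29-o(1)\big)(w+1)d^2 .
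\end{equation}
Hence $w=o(\sqrt d)$, and the signatures eventually lie in range (b). As this holds for every such sequence, a suitable $\varepsilon$ exists. \qed

\section{Examples of cores}\label{s:ex}

We let $R$ act by differentiation on $\mathcal D=K[X_1,\dots,X_n]$. An ideal $J$ with $\m^3\subseteq J\subseteq\m^2$ corresponds to a $w$-dimensional space of quadrics $\Lambda=J_2^\perp\subseteq\mathcal D_2$. Let $\Lambda^{(1)}=(\m J)_3^\perp$ be the space of cubics all of whose partials lie in $\Lambda$. Then $\nu=\dim\Lambda^{(1)}$, and $J$ is tight if and only if the partials of these cubics span $\Lambda$.

The \textbf{rank} of a cubic is the dimension of its space of first partials. It equals the number of variables on which the cubic essentially depends.

\subsection{Cubic cores}

\begin{prop}\label{p:cubic}
For $r\ge3$, the locus $T(n,r,1-r)$ is non-empty and irreducible. Its members are ideals $(F^\perp)_2+\m^3$ with $F$ a cubic of rank $r$, and its dimension is $r(n-r)+\binom{r+2}3-1$.
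\end{prop}

\begin{proof}
Let $J\in T(n,r,1-r)$. Since $e<0$, we have $h>0$. So there is an $f\in\m^2\setminus J$ with $\m f\subseteq J$. By tightness $\m f\not\subseteq\m J$, and hence $\nu\ge1$.

As $\nu-h=1-r$ and $h\le r$, we get $\nu=1$ and $h=r$. Therefore $\m^3\subseteq J$, and $\Lambda^{(1)}$ is spanned by one cubic $F$, of rank $r$. Conversely, the cubics $F$ of rank $r$ for which $\Lambda^{(1)}=KF$ form an open subset of an irreducible variety. Up to scalars, this variety has the stated dimension.

It remains to see that a general cubic $F$ in $r$ variables lies in this open subset. Suppose that $G\in\Lambda^{(1)}\setminus KF$. Then $G$ involves the same variables, and $\nabla G=M\nabla F$ for a scalar matrix $M$. For an eigenvalue $\lambda$ of $M$, the cubic $G'=G-\lambda F$ has rank $a$ with $0<a<r$.

Let $U$ be the $a$-dimensional space of derivations that take $F$ to a partial of $G'$. Let $U'$ be the $(r-a)$-dimensional space of derivations that kill $G'$. Then $UU'$ annihilates $F$. If $U\cap U'\neq0$, the hypersurface $F=0$ is singular. If $U\cap U'=0$, this imposes $a(r-a)(r+2)/2$ conditions on $F$, while $(U,U')$ depends on only $2a(r-a)$ parameters. Neither happens for general $F$.
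\end{proof}

By Lemma \ref{l:Y}(ii), the general member of $Y(Z,s)$ has the same $\n^3$ as $\tilde A$. This gives the Hilbert function in Theorem \ref{t:cores}(i).

\subsection{Binary cores}
Write $y=x_1$ and $z=x_2$, and let $\p$ be the maximal ideal of $P=K[[y,z]]$. For $j\ge3$, the ideal
\[
J_j=(y,z)^j+(x_3,\dots,x_n)\m
\]
is tight. It has $w=\binom{j+1}2-3$, $\nu=j+1$, $h=3$, and $e=j-2$.

\begin{prop}\label{p:binary}
Every $J\in T(n,w,j-2)$ near $J_j$ is $\m$-primary, and $\tilde A$ has Hilbert function $(1,n,N,4,5,\dots,j+1)$.
\end{prop}

\begin{proof}
For $J$ near $J_j$, the monomials $y^2,yz,z^2$ span $\m^2/(J+\m^3)$. Let $C=P/\mathfrak a$ be the subalgebra of $\tilde A$ generated by $y$ and $z$, and put $S=J/\m J$. By Lemma \ref{l:gen}(i), $\n^3=\cc^3$.

So $C\cap S$ contains the $\nu$-dimensional space $S\cap\n^3$. It contains $3-h$ further independent elements, coming from the quadrics in $y,z$ that lie in $S+\n^3$. Hence the socle of $C$ has dimension at least $e+3=j+1$. By the Hilbert--Burch theorem \cite[Th.~20.15]{E}, $\mathfrak a\subseteq\p^{j+1}$.

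The kernel of $P\to\tilde A/S$ lies in $\mathfrak a:\p\subseteq\p^j$. So the image of $\p^2$ in $\tilde A/S$ already has dimension at least $w$. It follows that $J$ is $\m$-primary, that the kernel equals $\p^j$, and that $\mathfrak a=\p^{j+1}$.
\end{proof}

Any core through $J_j$ therefore has the properties stated in Theorem \ref{t:cores}(ii).

\subsection{Cores of weight at most $3$}

\begin{lem}\label{l:strip}
Let $J$ be tight and $\m$-primary, with $1\le w\le3$. Then $R/J$ is obtained by repeating the operation $B\mapsto B^+$, starting either from an algebra of embedding dimension at most $2$ or from one with Hilbert function $(1,3,3)$.
\end{lem}

\begin{proof}
We must find enough free elements in $R/J$. There are three cases.

\emph{Case $\m^3\subseteq J$.} It suffices to show that $\Lambda$ involves at most $w$ variables. This is clear if $\Lambda^{(1)}$ contains a cubic of rank $3$. Otherwise, build up $\Lambda$ by adding the partials of one cubic at a time. Suppose that such a cubic has rank $a\le2$, and shares only an $a'$-dimensional space of variables with its predecessors, where $a'<a$. Then $a'\le1$, so at most $a'$ independent partials involve only old variables. Thus each cubic adds at least as many quadrics as variables.

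\emph{Case $h=1$.} By Lemma \ref{l:gen}(i), in $\tilde A$ we have $\n^2=y^2K[y]+S$ and $\n^3=y^3K[y]$ for general $y\in\n$. For any $x\in\n$, write $xy^2=p(y)y^2$ with $p(0)=0$. Then $x-p(y)$ annihilates $\n^2$. By tightness, it lies in the socle of $R/J$. This gives $n-1$ independent free elements.

\emph{Case of Hilbert function $(1,n,2,1)$.} Modulo $\mathcal D_{\le1}$, the inverse system $J^\perp$ is spanned by a pencil of quadrics $\Lambda$ and one polynomial of degree $3$. Put $M=(\m J)^\perp$. Tightness says that $J^\perp=R_1\circ M+\mathcal D_{\le1}$.

So $M$ contains a polynomial $G$ of degree $4$. The partials of its leading form are all proportional, so we may write $G=Y^4+G_3+\cdots$ with $Y$ linear. Then $M=KG+M_{\le3}$ and $Y^2\in\Lambda$. Let $L\subseteq R_1$ be the annihilator of $Y$. The pencil $\Lambda$ is spanned by $L\circ G_3$ and the partials of the cubic parts of the elements of $M_{\le3}$.

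Let $H$ be $G_3$ or one of these cubic parts, so that $L\circ H\subseteq\Lambda$. If $L\circ H\subseteq KY^2$, then $H\in Y^2\mathcal D_1$. Otherwise, since $\dim\Lambda/KY^2=1$, there is a linear form $W$ with $H\in Y^2\mathcal D_1+K[Y,W]_3$, and then $\Lambda\subseteq K[Y,W]$. If the first alternative holds for every $H$, then $\Lambda=\langle Y^2,YW\rangle$ for some $W$.

In all cases $\Lambda\subseteq K[Y,W]$, the plane $\langle Y,W\rangle$ is determined by $\Lambda$, and $G_3\in Y^2\mathcal D_1+K[Y,W]_3$. Choose $y\in R_1$ with $y\circ Y=1$, so that $J^\perp=K(y\circ G)+\Lambda+\mathcal D_{\le1}$. Let $x\in R_1$ annihilate $Y$ and $W$. For a suitable scalar $\lambda$, the element $x-\lambda y^2$ maps $J^\perp$ into the constants, so it lies in the socle of $R/J$. This gives $n-2$ independent free elements.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t:cores}(iii)}]
Let $J$ be a general member of a local core with $1\le w\le3$. It has no deformation inside $\m^2$, of constant excess, that acquires a second point of support. Since $B\mapsto B^+$ works in families, the same is true of the tight ideal $J_0$, in at most three variables, provided by Lemma \ref{l:strip}. We write $\p$ for the maximal ideal in these variables.

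\emph{One variable.} Here $J_0=(y^a)$ with $a\ge3$. The deformation $(y^a+ty^2)$ excludes this case.

\emph{Two variables.} Let $J_0$ have $m$ generators. If $m=2$, write them as $a_{i1}y+a_{i2}z$ with $a_{ij}\in\p$. The socle generator $\Delta=\det(a_{ij})$ lies in $\p^2$ and satisfies $\p\Delta\subseteq\p J_0$, contrary to tightness. So $m\ge3$.

Add $t$ times a general matrix of linear forms to the Hilbert--Burch matrix of $J_0$. This gives a flat deformation. Its general member agrees at the origin with $\p^{m-1}\subseteq\p^2$, which again has $m$ generators. No second point may appear, so $J_0=\p^{m-1}$. Since $1\le w\le3$, we get $J_0=\p^3$.

\emph{Hilbert function $(1,3,3)$.} Here $J_0=\mathfrak q+\p^3$, where $\mathfrak q=(q_1,q_2,q_3)$ is generated by quadrics. If they have no linear syzygy, then $\nu=1$ and $J$ lies on the cubic core. If $\mathfrak q=\ell\p$ for a linear form $\ell$, then $\ell$ is free and we are in the previous case. We show that nothing else occurs.

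Take a linear syzygy. If its three coefficients are independent, the Koszul relations express the $q_i$ as the minors of a $2\times3$ matrix of linear forms. Otherwise, we may assume that $q_1=\ell y$ and $q_2=\ell z$. If $q_3\notin(y,z)$, then $\ell\p^2\subseteq\p\mathfrak q$, and tightness forces $\mathfrak q=\ell\p$. If $q_3\in(y,z)$, the $q_i$ are again such minors.

Since $\mathfrak q\neq\ell\p$, the ideal $\mathfrak q$ has height $2$. Its quotient is then Cohen--Macaulay, with Hilbert function $(1,3,3,3,\dots)$. For a general linear form $x$, the module $\p^2/\mathfrak q$ is free of rank $3$ over $K[x]$. So $\mathfrak q+(x-t)\p^2$ is a flat deformation of $J_0$. For $t\neq0$ it agrees at the origin with $\p^2$, which has six generators, as does $J_0$. This excludes the case.

So the general member of the core lies on the cubic core of rank $3$ or is isomorphic to $J_3$. Both possibilities occur, by Propositions \ref{p:cubic} and \ref{p:binary}.
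\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{c:top}}]
By Theorem \ref{t:large} and \eqref{e:layer}, the component comes from a core of weight at most $3$. The parts of an ideal at different points deform independently. So the general member of this core is a general member of a local core, together with a general scheme of length at most $3$ away from the origin. Such a scheme is reduced \cite{CEVV}. The list now follows from Theorem \ref{t:cores}(iii).

By \eqref{e:lower} and Section \ref{ss:large}, the largest component on a fixed core of weight $w$ has $n=\frac23d+O(1)$, and its dimension in $H^d_d$ is $\frac2{27}d^3+\frac{1-2w}9d^2+O(d)$. So all three kinds occur.

The binary core of order $3$ has dimension $2(n-2)$ and excess $1$. The cubic core of rank $3$ has dimension $3n$ and excess $-2$. For equal $(n,s)$, the first therefore gives a component larger by $3s-n-4$. This is positive when $n=\frac23d+O(1)$.
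\end{proof}

\subsection{Final observations and a conjecture}
We have determined the components as varieties, and have not decided when they are generically reduced. For each $w$, finding the cores is a finite problem, but we have solved it only for $w\le3$. Our results say nothing about components of fixed embedding dimension.

Some lower bound on $s$ is needed in Theorem \ref{t:main}, since algebras with Hilbert function $(1,n,1)$ or $(1,n,2)$ are smoothable \cite{CEVV}. The examples in Section \ref{ss:three} suggest that our $s_0(w)$ is far too large. In the other direction, Shafarevich \cite{Sh} shows that the trivial core gives components for $s$ up to about $n^2/6$. We expect all cores to behave similarly.

\begin{conj}
For each $w$ there is a $\gamma>0$ such that the conclusion of Theorem \ref{t:main} holds whenever $n$ is large and $s_0(w)\le s\le\gamma n^2$.
\end{conj}

\end{document}
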